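# A short proof of Bilokopytov's characterization of order continuous lattice homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilokopytov characterized the order continuous homomorphisms between Archimedean vector lattices in terms of bands and regular sublattices. His proof passes through the Krein–Kakutani representation and a study of composition operators. We prove the full theorem using only disjointness arguments. The hardest implication follows from one explicit sublattice: an ideal plus a line. We also show that the dimension hypothesis in the theorem is exact, which answers a question in his paper.

## 1. The theorem and its background

Vector lattices are real, and "sublattice" and "homomorphism" mean vector sublattice and vector lattice homomorphism. Suprema and infima are taken over nonempty sets. We write $x\perp y$ if $|x|\wedge|y|=0$. The set of elements disjoint from all of $G$ is $G^d$, and the ideal of $F$ generated by $f\in F_+$ is $F_f$.

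A *band* is an ideal closed under existing suprema. A sublattice $H\subset F$ is *regular* if every supremum computed in $H$ is also the supremum in $F$. It is *order dense* if for every $0<x\in F$ there is $h\in H$ with $0<h\le x$.

**Theorem 1** (Bilokopytov [2, Theorem 3.10]). *For a homomorphism $T:F\to E$ between Archimedean vector lattices, the following are equivalent.*

- **(i)** *$T$ is order continuous.*
- **(ii)** *$T$ preserves all existing suprema.*
- **(iii)** *$\ker T$ is a band and $TF$ is regular in $E$.*
- **(iv)** *$T^{-1}B$ is a band for every band $B\subset E$.*
- **(v)** *$T(G^{dd})\subset (TG)^{dd}$ for every set $G\subset F$.*
- **(v′)** *$T(G^{dd})\subset (TG)^{dd}$ for every ideal $G\subset F$.*

*Suppose also that*

$$\dim T(F_f)=\infty\quad\text{for some } f\in F_+. \tag{D}$$

*Then these conditions are equivalent to each of the following.*

- **(vi)** *$TH$ is regular in $E$ for every regular sublattice $H\subset F$.*
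- **(vi′)** *$TH$ is regular in $E$ for every order dense sublattice $H\subset F$.*

In (vi) and (vi′), [2] prints "regular in $F$", a misprint for $E$.

As noted in [2], (D) holds if $\dim TF=\infty$ and $F$ has the $\sigma$-property, meaning that every sequence lies in some $F_f$. Indeed, apply that property to a sequence with linearly independent images.

### Previous results

The surjective case of (i)⇔(iii) is classical [5, Theorem 18.13]. The only proof of the full theorem that I know is the one in [2]. Most implications there are short, but (v′)⇒(i) and (vi′)⇒(i) are completed only in Section 7. Between them, they use:

- localization of order continuity to principal ideals;
- the Krein–Kakutani theorem and the representation of unital homomorphisms as composition operators;
- the Stone–Weierstrass theorem and a Urysohn lemma for dense sublattices;
- almost open, skeletal and irreducible maps, and their composition operators [2, §6 and Theorem 7.1];
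- a quotient of a compact space, with a density lemma for that quotient [2, Lemma 5.11].

The sequel [4] continues the representation method. Further equivalent conditions, including continuity for unbounded order convergence, appear in [3, §5].

### What is new

The proof below uses none of the listed tools and no result of [2].

1. The main contribution is the proof of (vi′)⇒(iii) in Section 4. In [2], a test sublattice is obtained by gluing a nowhere dense set to an accumulation point in a representing space. We replace this by an explicit sublattice $J+\mathbb Ru$ of $F$, whose properties can be checked directly.
2. The implication (v′)⇒(ii) takes one paragraph. Its truncation device is classical; compare the treatment of null ideals in [1, §1.4].
3. Section 5 determines what happens when (D) fails, and answers [2, Question 3.12] negatively.

The remaining implications are streamlined versions of the elementary arguments in [2, §3]. I have seen only part of [3, §5], and I claim no priority for a representation-free proof of the equivalence of (i)–(v′) alone.

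## 2. Standard facts

We use three textbook facts.

- **(A)** Every $G^d$ is a band. In an Archimedean vector lattice, $G^{dd}$ is the smallest band containing $G$ [1, Theorem 1.39].
- **(B)** A positive operator $T$ is order continuous if and only if $x_\alpha\downarrow0$ implies $Tx_\alpha\downarrow0$ [1, §1.4].
- **(C)** An Archimedean vector lattice either contains an infinite sequence of pairwise disjoint nonzero positive elements, or is isomorphic to some $\mathbb R^k$ with the coordinatewise order [5, §26].

Facts (A) and (B) are also used in [2]. The only additional one is (C), and the appendix gives its short proof.

By translation and change of sign, (ii) says that $\inf A=0$ implies $\inf TA=0$. A sublattice is regular exactly when its inclusion map satisfies (ii). A set of positive elements has infimum $0$ if its only positive lower bound is $0$. Finally,

$$\inf A=0\quad\Longrightarrow\quad \sup_{x\in A}\,(z-x)^+=z^+\quad\text{for every } z. \tag{1}$$

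Indeed, $w$ dominates every $(z-x)^+$ exactly when $w\ge0$ and $z-w$ is a lower bound of $A$, that is, when $w\ge z^+$.

## 3. Equivalence of (i)–(v′)

**(i)⇔(ii).** By (B), (ii) implies (i). Conversely, if $\inf A=0$, the finite infima of elements of $A$ form a net decreasing to $0$. Their images are the finite infima of elements of $TA$. So (i) and (B) give $\inf TA=0$.

**(ii)⇒(iv).** The set $T^{-1}B$ is an ideal, and by (ii) it is closed under existing suprema.

**(iv)⇒(v).** The band $T^{-1}((TG)^{dd})$ contains $G$, so it contains $G^{dd}$ by (A).

**(v)⇒(v′)** is trivial.

**(v′)⇒(ii).** Let $\inf A=0$, and let $e\ge0$ be a lower bound of $TA$. Fix $u\in A$ and $\varepsilon>0$, and put

$$c=(e-\varepsilon Tu)^+,\qquad G=\{x\in F: Tx\perp c\}.$$

Then $G$ is an ideal and $c\in(TG)^d$. For every $x\in A$,

$$0\le c\le (Tx-\varepsilon Tu)^+\ \perp\ (\varepsilon Tu-Tx)^+=T\big((\varepsilon u-x)^+\big),$$

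so $(\varepsilon u-x)^+\in G$. By (1) these elements have supremum $\varepsilon u$, and hence $u\in G^{dd}$. Now (v′) gives $Tu\perp c$. Since $0\le c\le e\le Tu$, it follows that $c=0$. Thus $e\le\varepsilon Tu$ for every $\varepsilon>0$, and $e=0$ because $E$ is Archimedean.

**(ii)⇒(iii).** The kernel is a band by (iv). Let $A\subset TF$ have infimum $0$ in $TF$. Put $P=\{x\in F_+:Tx\in A\}$, so that $TP=A$.

If $z\ge0$ is a lower bound of $P$, then $Tz\in TF$ is a positive lower bound of $A$. So $Tz=0$, and therefore $P-z\subset P$. Fixing $x\in P$ and iterating gives $nz\le x$ for all $n$, whence $z=0$. Thus $\inf P=0$, and (ii) gives $\inf A=0$ in $E$.

**(iii)⇒(ii).** Let $\inf A=0$, and let $Tz$ be a lower bound of $TA$. Then $(z-x)^+\in\ker T$ for all $x\in A$. As $\ker T$ is a band, (1) gives $z^+\in\ker T$, that is, $Tz\le0$. So $\inf TA=0$ in $TF$, and by regularity also in $E$.

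## 4. Conditions (vi) and (vi′)

**(ii)⇒(vi).** If $H$ is regular, then $T|_H$ satisfies (ii). By Section 3 it satisfies (iii), so $TH$ is regular in $E$.

**(vi)⇒(vi′).** Every order dense sublattice $H$ is regular, because a subset of $H$ with a lower bound $x>0$ in $F$ also has a lower bound $h>0$ in $H$.

**(vi′) and (D) imply (iii).** Taking $H=F$ shows that $TF$ is regular. Suppose that $K=\ker T$ is not a band. Then $K\neq K^{dd}$, so there is $0\le a\in K^{dd}$ with $Ta>0$.

Take $f$ as in (D) and apply (C) to $T(F_f)$. Taking moduli of preimages and rescaling, we obtain $x_1,x_2,\ldots\in[0,f]$ whose images are nonzero and pairwise disjoint.

We may assume that $Ta\perp Tx_n$ for all $n$. Indeed, if $Ta\wedge Tx_k>0$ for some $k$, replace $a$ by $a\wedge x_k$ and delete $x_k$ from the sequence.

Define

$$J=\{x\in F:\ Tx\perp Ta,\ \text{ and } Tx\perp Tx_n \text{ for all but finitely many } n\},$$

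$$u=a+f,\qquad H=J+\mathbb Ru.$$

The set $J$ is an ideal containing $K$ and every $x_n$.

*Step 1: $H$ is an order dense sublattice.* For $j\in J$ and $\lambda\in\mathbb R$,

$$\big|\,|j+\lambda u|-|\lambda|u\,\big|\le|j|.$$

So $|j+\lambda u|\in J+|\lambda|u$, and $H$ is a sublattice.

Let $x\in J^d$. Then $x\perp x_n$ for all $n$. Also $x\in K^d$, so $x\perp a$. Since $T$ preserves disjointness, $x\in J$, and so $x=0$. Consequently, for every $y>0$ there is $j\in J$ with $y\wedge|j|>0$. This element lies in $J\subset H$ and below $y$.

*Step 2: no nonzero element of $TH$ is disjoint from $TJ$.* Suppose that $z=Tj+\lambda Tu$, with $j\in J$, is disjoint from $TJ$. Choose $n$ with $Tj\perp Tx_n$. Since also $z\perp Tx_n$, we get $\lambda Tu\perp Tx_n$. But $0<Tx_n\le Tu$, so $\lambda=0$. Then $z\in TJ$, and so $z=0$.

*Step 3: the contradiction.* By Step 1 and (vi′), the inclusion $TH\to E$ satisfies (ii), and hence (v). By Step 2, the second disjoint complement of $TJ$ computed in $TH$ is all of $TH$. So (v), applied to this inclusion, gives

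$$TH\subset(TJ)^{dd},$$

where the complements are now computed in $E$. By the definition of $J$ we have $Ta\in(TJ)^d$. Hence $Ta\perp Tu$, contradicting $0<Ta\le Tu$.

This completes the proof of Theorem 1. ∎

## 5. The dimension hypothesis is exact

This section is not needed for Theorem 1.

**Theorem 2.** *Let $T:F\to E$ be any homomorphism between Archimedean vector lattices. Each of (vi) and (vi′) holds if and only if $T$ is order continuous or (D) fails.*

*Proof.* By Theorem 1, it suffices to show that if (D) fails, then $M=TH$ is regular in $E$ for every sublattice $H\subset F$.

Let $y_\alpha\downarrow0$ in $M$. Passing to a tail, assume $y_\alpha\le y=Tf$ for some $f\in H_+$. If $0\le Tx\le y$, then $Tx=T(x^+\wedge f)$. So the principal ideal $M_y$ lies in $T(F_f)$ and is finite-dimensional.

Disjoint nonzero elements are linearly independent, so (C) identifies $M_y$ with some $\mathbb R^k$. There $y_\alpha\to0$ coordinatewise, and every coordinate of $y$ is strictly positive. Hence, for each $\varepsilon>0$, eventually $y_\alpha\le\varepsilon y$. As $E$ is Archimedean, $y_\alpha\downarrow0$ in $E$. The inclusion $M\to E$ therefore satisfies (i), and hence (ii). ∎

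Question 3.12 of [2] asks whether (vi) implies (i) under the weaker assumption $\dim TF=\infty$. It does not.

**Example.** Let $c$ be the lattice of convergent sequences and $c_{00}$ the lattice of finitely supported sequences. With coordinatewise orders, define

$$T:c\times c_{00}\to\mathbb R\times c_{00},\qquad T(x,y)=(\lim x,\ y).$$

This homomorphism has infinite-dimensional range. Every principal ideal has finite-dimensional image, so (vi) holds by Theorem 2.

Let $s_n$ be the indicator of $\{n,n+1,\dots\}$. Then $(s_n,0)\downarrow0$, but $T(s_n,0)=(1,0)$ for all $n$. So $T$ is not order continuous.

## Appendix: proof of the classical fact (C)

Let $L$ be an Archimedean vector lattice with no infinite disjoint sequence of nonzero positive elements. Call $p>0$ an *atom* if $[0,p]$ contains no two disjoint nonzero elements.

Every nonzero ideal contains an atom. Otherwise we could take two disjoint nonzero positive elements in it, keep one, take two more below the other, and so on, producing an infinite disjoint sequence.

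Choose atoms successively, each disjoint from the previous ones. The process must stop, so we obtain disjoint atoms $p_1,\dots,p_k$ with $\{p_1,\dots,p_k\}^d=\{0\}$.

We claim that $L=\mathbb Rp+\{p\}^d$ for every atom $p$. Given $x\ge0$, the Archimedean property yields a largest $t\ge0$ with $tp\le x$. Put $z=x-tp$. For $0<\varepsilon\le1$, the elements

$$(\varepsilon p-z)^+\qquad\text{and}\qquad\big((z\wedge p)-\varepsilon p\big)^+$$

are disjoint and lie in $[0,p]$. The first is nonzero by the maximality of $t$, so the second is zero. Thus $z\wedge p\le\varepsilon p$ for all such $\varepsilon$. Hence $z\perp p$, which proves the claim.

So the $k$ subspaces $\{p_i\}^d$ have codimension one and zero intersection, which gives $\dim L\le k$. The disjoint positive elements $p_1,\dots,p_k$ therefore form a basis, and this basis identifies $L$ with $\mathbb R^k$ as a vector lattice. ∎

## References

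[1] C. D. Aliprantis and O. Burkinshaw, *Positive Operators*, Springer, 2006.

[2] E. Bilokopytov, *Order continuity and regularity on vector lattices and on lattices of continuous functions*, arXiv:2103.08776 (2021).

[3] E. Bilokopytov, *Locally solid convergences and order continuity of positive operators*, arXiv:2202.02536 (2022).

[4] E. Bilokopytov, *Characterizations of the projection bands and some order properties of the lattices of continuous functions*, Positivity 28 (2024); arXiv:2211.11192.

[5] W. A. J. Luxemburg and A. C. Zaanen, *Riesz Spaces I*, North-Holland, 1971.
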